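\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\op}{\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Diameter of K\"ahler manifolds with positive Ricci curvature]
{Diameter of K\"ahler manifolds with positive Ricci curvature and toric
metrics on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Myers, a closed K\"ahler manifold of complex dimension $n$
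with $\Ric\geq g$ has diameter at most $\pi\sqrt{2n-1}$. For $n\geq 2$ this
bound is known not to be optimal. We determine the optimal one, in every
dimension, up to an additive error smaller than $0.83$: it lies between
$\ell_n=2\sqrt{2n+2}\,\arctan\sqrt n$ and $\ell_n+2\sqrt2-2$. In particular,
Myers' bound is asymptotically sharp for K\"ahler manifolds, and products of
two or more spheres never maximize the diameter. The long metrics are toric
metrics on $\CP^n$ that collapse to an interval, whose length can be read
from the moment polytope. We also prove that $\ell_n$ is exactly the largest
length of an interval to which K\"ahler manifolds with $\Ric\geq g$, toric or
not, can collapse.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A positive lower bound for the Ricci curvature limits the size of a closed
Riemannian manifold $(M,g)$. Size can be measured by the first eigenvalue, by
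the volume or by the diameter, and in all three cases the extremal manifold
is the round sphere. Spheres of dimension greater than two are not K\"ahler,
so each of these comparison theorems has a K\"ahler version to be found.
Suppose then that $M$ is a closed connected {\bf K\"ahler manifold}, of
{\bf complex} dimension $n\geq 2$, with $\Ric\geq g$.
\begin{itemize}
\item[(i)] The first {\bf eigenvalue} is at least $2$, its value on $\CP^n$.
This goes back to Lichnerowicz~\cite{lich}.
\item[(ii)] The {\bf volume} is at most that of $\CP^n$, by a theorem of
K.~Zhang~\cite{zhang}. The sharp gap below this value has recently been
found by Li, Miao and Zhang~\cite{lmz}.
\item[(iii)] For the {\bf diameter}, $\CP^n$ is the extremal case under a
lower bound on the bisectional curvature (Li and Wang~\cite{liwa}). Under our
hypothesis the Fubini--Study metric, of diameter $\pi\sqrt{(n+1)/2}$, is not
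extremal: the product of $n$ unit spheres has diameter $\pi\sqrt n$.
\end{itemize}

This paper is about the number
$$
D_n=\sup\left\{\diam(M,g)\,:\,M\ \mbox{K\"ahler},\ \dim_{\mathbb C}M=n,\
\Ric\geq g\right\}.
$$
Myers' theorem gives $D_n\leq\pi\sqrt{2n-1}$. G.~Liu~\cite{liu} proved that
the inequality is strict, and Baudoin and Munteanu~\cite{bamu} obtained
explicit improvements, by factors that tend to $1$ as $n\to\infty$. In the
other direction, we know of no earlier example longer than the product of
spheres. A factor of $\sqrt2$ thus separated the two sides for large $n$, and
the basic question was:
\begin{center}
{\bf does the K\"ahler condition improve Myers' bound by a definite factor?}
\end{center}
The answer is no. Set
\begin{equation} \label{ell}
\ell_n=2\sqrt{2n+2}\,\arctan\sqrt n\ .
\end{equation}

\begin{theorem} \label{th:main}
For every $n\geq2$,
$$\pi\sqrt n<\ell_n\leq D_n\leq \ell_n+2\sqrt2-2\ .$$
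Consequently, as $n\to\infty$,
$$2-o(1)\leq\pi\sqrt{2n-1}-D_n\leq 2\sqrt2+o(1)\ .$$
\end{theorem}

We do not determine $D_n$ exactly. However, the examples that give the lower
bound are close to an interval, and among all manifolds with this property
they cannot be improved.

\begin{theorem} \label{th:interval}
The largest length of an interval that is a Gromov--Hausdorff limit of closed
K\"ahler manifolds of complex dimension $n\geq2$ with $\Ric\geq g$ is exactly
$\ell_n$.
\end{theorem}

The examples come from the description of toric K\"ahler metrics in complex
and in symplectic coordinates, due to Guillemin~\cite{gui} and
Abreu~\cite{abr}. In complex coordinates a lower Ricci bound is a convexity
condition. In symplectic coordinates the volume is Lebesgue measure on a
polytope, whatever the metric. The Legendre transform that relates the two
makes sense for any convex potential, and so it survives when the manifold
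collapses. We recall this in \S\ref{ssec:set-up}, and use it in
\S\ref{ssec:model} to find a one-dimensional model of length $\ell_n$. The
theorem saying that the model is a limit of smooth metrics on $\CP^n$ is
stated in \S\ref{ssec:general} and proved in the Appendix.
Section~\ref{sec:upper}, where no symmetry is assumed, contains:
\begin{itemize}
\item[-] a sharp inequality for harmonic functions, in \S\ref{ssec:harmonic};
\item[-] the proof of Theorem~\ref{th:interval}, in \S\ref{ssec:thin};
\item[-] the proof of Theorem~\ref{th:main} and two questions, in
\S\ref{ssec:spectral}.
\end{itemize}

Several ingredients are borrowed. The study of the real Monge--Amp\`ere
equation~(\ref{MA}) through convexity follows Wang and Zhu~\cite{wazh},
Berman and Berndtsson~\cite{bebe}, and Cordero-Erausquin and
Klartag~\cite{cokl}. Collapse to an interval, with a corner in the limit
density, is known for Calabi--Yau metrics from the work of Hein, Sun,
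Viaclovsky and Zhang~\cite{hsvz}. The splitting of the Hessian in
\S\ref{ssec:harmonic} was used for comparison theorems by
Munteanu~\cite{mun} and Liu~\cite{liu}, and the level set integral studied
there is of the kind introduced by Colding~\cite{col}. The upper bound in
Theorem~\ref{th:main} is a short combination of (i) with Cheng's eigenvalue
comparison argument~\cite{cheng}, and we claim no novelty for that method
(compare~\cite{bamu}). The new results are the lower bound and
Theorem~\ref{th:interval}.

\section{Long toric metrics} \label{sec:toric}

In this section we describe the metrics that give $D_n\geq\ell_n$. Throughout
the paper $\Delta=\dv\nabla$, and $\mu$ denotes the Riemannian volume
normalized to have total mass $1$.

\subsection{Ricci curvature and the moment polytope: set-up}
\label{ssec:set-up}

We use the conventions of~\cite{abr}. On the open orbit $\R^n\times i\T^n$ of
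a K\"ahler toric manifold, with complex coordinates $u+iv$, the K\"ahler form
is $\om=2i\p\op\vp$ for a strictly convex function $\vp=\vp(u)$, and
\begin{equation} \label{metric}
g=\sum_{j,k}\frac{\p^2\vp}{\p u_j\p u_k}\,(du_j\,du_k+dv_j\,dv_k)\ .
\end{equation}
The volume form is $\det(\Hess_u\vp)\,du\,dv$, and the Ricci form has
potential $-\frac12\log\det\Hess_u\vp$. Hence $\Ric\geq g$ means that
\begin{equation} \label{MA}
\det\Hess_u\vp=e^{-2\vp-2h}\ ,\quad h\ \mbox{convex.}
\end{equation}
The Legendre transform $u\mapsto\p\vp/\p u$ is the change to symplectic
coordinates. It maps $\R^n$ onto the interior of the moment polytope $P$,
and~(\ref{MA}) says that
\begin{equation} \label{push}
\frac{\p\vp}{\p u}\ \ \mbox{takes the measure}\ \ e^{-2\vp-2h}\,du\ \
\mbox{to Lebesgue measure on}\ P.
\end{equation}
Up to constant factors, all this holds in any linear coordinates on $\R^n$.

\subsection{Ricci curvature and the moment polytope: one-dimensional models}
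\label{ssec:model}

If all directions but one collapse, we should replace Lebesgue measure on $P$
by its projection $p(x)\,dx$ to a line. So let $p$ be a continuous
probability density with mean zero, positive on the interior of a compact
interval. Suppose that $\vp(t)$ is a convex function of one variable, and
that $x=\vp'(t)$ takes a probability measure $c\,e^{-2\vp}dt$ to $p(x)\,dx$.
Comparing distribution functions, we see that $\vp'$ is a $C^1$
diffeomorphism of $\R$ onto the interior of the interval. The function
$\Theta(x)=\vp''(t)$ satisfies $p\,\Theta=c\,e^{-2\vp}$, so that
\begin{equation} \label{theta}
\frac{d}{dx}(p\,\Theta)=-2x\,p\ ,\qquad p\,\Theta\to0\ \mbox{at the end
points.}
\end{equation}
This linear equation determines the metric $\vp''dt^2=dx^2/\Theta(x)$.

\begin{examp}[$2$-sphere]
For $p$ constant on $[-1,1]$ we get $\Theta=1-x^2$. This is a meridian of the
unit sphere, of length $\pi$.
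\end{examp}

\begin{examp}[Cone] \label{ex:cone}
Project an $n$-simplex so that one vertex goes to $1$ and all the others go
to $-1/n$. Then $p$ is proportional to $(1-x)^{n-1}$ and
$$\Theta(x)=\frac{2(1-x)(1+nx)}{n(n+1)}\ .$$
This is a geodesic of the Fubini--Study metric, running from a point to the
opposite hyperplane. Its arc length $r$ is given by
$1-x=\frac{n+1}{n}\sin^2(r/\sqrt{2n+2})$. The part where $x\geq0$ has length
$\ell_n/2$, which for large $n$ is almost the whole geodesic.
\end{examp}

\begin{examp}[Double cone] \label{ex:double}
Now project the same simplex so that one vertex goes to $1$, another to $-1$,
and all the others to $0$. Then
\begin{equation} \label{double}
p(x)=\frac n2\,(1-|x|)^{n-1}\,,\qquad
\Theta(x)=\frac{2(1-|x|)(1+n|x|)}{n(n+1)}\ .
\end{equation}
We obtain two copies of the long part of Example~\ref{ex:cone}, and
\begin{equation} \label{length}
\int_{-1}^1\frac{dx}{\sqrt{\Theta(x)}}=\ell_n\ .
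\end{equation}
\end{examp}

\subsection{Ricci curvature and the moment polytope: smooth metrics}
\label{ssec:general}

To realize Example~\ref{ex:double} we take $h$ in~(\ref{MA}) almost
independent of one variable, and make the polytope small. Let
$[Z_+:Z_-:Z_1:\cdots:Z_{n-1}]$ be homogeneous coordinates on $\CP^n$. On the
open orbit we normalize them by $|Z_+Z_-|=1$, and define linear coordinates
$u=(s,\eta)\in\R\times\R^{n-1}$ by
$$|Z_\pm|=e^{\pm s}\,,\qquad |Z_j|=e^{\eta_j}\ .$$
With $Y=\sum_je^{2\eta_j}$ and $\delta\geq0$, put
\begin{equation} \label{hdelta}
h_\delta=\frac{n+1}{4}\log\left(1+Y^2+\delta\,(e^{2s}+e^{-2s}+Y)^2\right)
-\sum_{j=1}^{n-1}\eta_j\ .
\end{equation}
For $\delta>0$, the argument of the logarithm is a combination, with positive
coefficients, of the squared moduli of all the quadratic monomials in $Z$.
Hence $\om_\delta=2i\p\op h_\delta$ is a smooth K\"ahler form on $\CP^n$,
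induced by a Veronese embedding, and its class is $2\pi c_1$. The function
$h_0$ does not depend on $s$.

Since $\CP^n$ has a K\"ahler--Einstein metric, the equation
$\Ric(\om')=\eps\om'+(1-\eps)\om_\delta$ of Aubin's continuity method has a
unique smooth K\"ahler solution for each $0<\eps<1$ (Bando and
Mabuchi~\cite{bama}; see also~\cite{sze} for existence and~\cite{ber} for
uniqueness). Let $g_{\eps,\delta}$ be the metric with K\"ahler form
$\om=\eps\om'$. Then
\begin{equation} \label{twisted}
\Ric(\om)=\om+(1-\eps)\,\om_\delta>\om\ .
\end{equation}
By uniqueness, $g_{\eps,\delta}$ is toric and is invariant under the exchange
of $Z_+$ and $Z_-$.

\begin{theorem} \label{th:collapse}
There are positive sequences $\eps_k,\delta_k\to0$ such that
$(\CP^n,g_{\eps_k,\delta_k})$ converges, in the Gromov--Hausdorff sense, to an
interval of length $\ell_n$.
\end{theorem}

The proof is in the Appendix. The curvature bound is already contained
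in~(\ref{twisted}), so only distances have to be estimated.

\section{Upper bounds and some open problems} \label{sec:upper}

In this section $(M,J,g)$ is any closed connected K\"ahler manifold of
complex dimension $n\geq2$ with $\Ric\geq g$. For a real function $f$ we
write $\Hess f=H^++H^-$, where $H^\pm(J\cdot,J\cdot)=\pm H^\pm$. The tensor
$H^+$ corresponds to the closed $(1,1)$-form $i\p\op f$, and has trace
$\Delta f$. This gives the first of the following identities, and the second
then follows from $\dv\Hess f=d\Delta f+\Ric(\nabla f,\cdot)$:
\begin{equation} \label{div}
\dv H^+=\tfrac12\,d\Delta f\,,\qquad
\dv H^-=\tfrac12\,d\Delta f+\Ric(\nabla f,\cdot)\ .
\end{equation}

\subsection{Level sets of harmonic functions} \label{ssec:harmonic}

\begin{prop} \label{prop:harmonic}
Let $f$ be a harmonic function on an open subset of $M$, mapping it properly
onto an open interval that contains $[t_0,t_1]$. For regular values $t$, set
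$$U(t)=\frac{\int_{f=t}|\nabla f|^3}{\int_{f=t}|\nabla f|}\ .$$
Then
$$\int_{t_0}^{t_1}\frac{dt}{\sqrt{U(t)}}\leq\ell_n\ .$$
\end{prop}

\begin{proof}
Write $w=|\nabla f|$ and $e=\nabla f/w$. The flux $\Phi=\int_{f=t}w$ is a
positive constant. Define
$$A_\pm(t)=\frac1\Phi\int_{f=t}H^\pm(e,e)\,w\ .$$
By~(\ref{div}),
$$
\dv(H^+\nabla f)=|H^+|^2,\quad \dv(H^-\nabla f)\geq|H^-|^2+w^2,\quad
\dv(w^2\nabla f)=2w^2\Hess f(e,e)\,.
$$
These three divergences vanish almost everywhere on $\{w=0\}$. The divergence
theorem and the coarea formula therefore show that $A_\pm$ and $U$ extend to
absolutely continuous functions of $t$, with $U'=2(A_++A_-)$. In particular
$U$ is Lipschitz. By Cauchy--Schwarz $1/U\leq\Phi^{-1}\int_{f=t}w^{-1}$,
which is integrable in $t$, and so $U$ has no zeros.

We have $H^\pm(Je,Je)=\pm H^\pm(e,e)$, and $H^+$ has trace zero. Hence
$$|H^+|^2\geq\frac{2n}{n-1}\,H^+(e,e)^2\,,\qquad |H^-|^2\geq2\,H^-(e,e)^2\ .$$
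Applying Cauchy--Schwarz on the level sets we get, almost everywhere,
\begin{equation} \label{system1}
A_+'\geq\frac{2n}{n-1}\,\frac{A_+^2}{U}\,,\qquad
A_-'\geq\frac{2A_-^2}{U}+1\ .
\end{equation}
Change variable by $dr=dt/\sqrt U$, and let $b=-A_+/\sqrt U$ and
$y=-A_-/\sqrt U$. Then~(\ref{system1}) becomes
\begin{equation} \label{system2}
\frac{db}{dr}\leq yb-\frac{n+1}{n-1}\,b^2\,,\qquad
\frac{dy}{dr}\leq yb-y^2-1\ .
\end{equation}
We must bound the length of the $r$-interval. Since $A_-$ is strictly
increasing, this interval consists of a subinterval where $y>0$, one where
$y<0$, and at most one more point. The system~(\ref{system2}) is unchanged by
$(r,b,y)\mapsto(-r,-b,-y)$. It is thus enough to show that $y$ cannot be
positive on the whole of $[0,\ell_n/2]$.

Suppose it is. With $\kappa=(2n+2)^{-1/2}$, the functions
$$b_*=\kappa(n-1)\cot\kappa r\,,\qquad
y_*=\kappa\,(n\cot\kappa r-\tan\kappa r)$$
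satisfy~(\ref{system2}) with equalities on $(0,\ell_n/2]$. They tend to
$+\infty$ as $r\to0$, so $\zeta=(b-b_*)_++(y-y_*)_+$ vanishes for small $r$.
Because $y$ and $b_*$ are positive,
$$yb-y_*b_*=y\,(b-b_*)+b_*\,(y-y_*)\leq(y+b_*)\,\zeta\ .$$
Also $b^2\geq b_*^2$ where $b>b_*$, and $y^2\geq y_*^2$ where $y>y_*$. Hence
$d\zeta/dr\leq2(y+b_*)\zeta$, and $\zeta\equiv0$ by Gronwall's lemma. But
then $y(\ell_n/2)\leq y_*(\ell_n/2)=0$, a contradiction.
\end{proof}

\subsection{K\"ahler manifolds close to an interval} \label{ssec:thin}

If $|\nabla f|$ were constant on each level set, the integral in
Proposition~\ref{prop:harmonic} would be the distance between two of them. On
a manifold close to an interval this is almost the case.

\begin{proof}[Proof of Theorem~\ref{th:interval}]
By Theorem~\ref{th:collapse} the length $\ell_n$ occurs. Conversely, suppose
that $M=M_k$ converges to $[0,D]$ with $D>0$. Choose points $q_0,q_1\in M$
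converging to the end points, and let $r=d(q_0,\cdot)$. Then
\begin{equation} \label{thin}
d(q,q')-|r(q)-r(q')|\longrightarrow0\quad\mbox{uniformly in}\ q,q'\in M.
\end{equation}
Fix $0<\alpha<D/20$ and let $S_j=\{j\alpha\leq r\leq D-j\alpha\}$. Below, $k$
is large and the positive constants $c$ and $C$ do not depend on it.

Choose compact smooth domains $K_i$ with
$B(q_i,\alpha)\subset K_i\subset B(q_i,2\alpha)$. Let $f$ be the continuous
function equal to $0$ on $K_0$, equal to $1$ on $K_1$, and harmonic
elsewhere. Put $w=|\nabla f|$. The normalized flux is $\Phi=\int w^2d\mu$.
Volume comparison gives $\mu(K_i)\geq c$, and the first eigenvalue of $M$ is
at least $1$, so $\Phi\geq c$. Integration by parts against a truncation of
$r$ gives
\begin{equation} \label{flux}
\int_{\rho<r<\rho'}\langle\nabla f,\nabla r\rangle\,d\mu=\Phi\,(\rho'-\rho)\,,
\qquad 3\alpha\leq\rho<\rho'\leq D-3\alpha\ .
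\end{equation}
The Cheng--Yau gradient estimate~\cite{chya} gives $w\leq C$ on the
$\alpha/2$-neighborhood of $S_3$. Bochner's formula gives
$\int\chi^2|\Hess f|^2\leq4\int|\nabla\chi|^2w^2$ for a Lipschitz cut-off
function $\chi$ supported in $S_3$, and so
\begin{equation} \label{hessian}
\int_{S_4}|\Hess f|^2\,d\mu\leq C\ .
\end{equation}

By~(\ref{thin}) and the gradient bound, after passing to a subsequence there
is a continuous function $F$ such that $f-F(r)\to0$ uniformly on $S_3$. The
maximum of $f$ on $\{r\leq\rho\}$ and its minimum on $\{r\geq\rho\}$ are
attained on $\{r=\rho\}$. In particular $F$ is nondecreasing. If it were
constant on an interval, the gradient estimate would give $w\to0$ over a
smaller interval, contradicting~(\ref{flux}). So $F$ is strictly increasing.
Put $t_0=F(6\alpha)$, $t_1=F(D-6\alpha)$ and $\Omega=\{t_0\leq f\leq t_1\}$.
It follows that $S_7\subset\Omega\subset S_5$, and that the diameters in $M$
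of the level sets of $f$ in $\Omega$ tend to zero uniformly.

Consider the measure $\nu=\Phi^{-1}w^2\mu\leq C\mu$ on $\Omega$. By the
coarea formula, $f$ takes $\nu$ to Lebesgue measure on $[t_0,t_1]$, and
$U(f)$ is the conditional expectation of $w^2$ given $f$. We claim that
\begin{equation} \label{variance}
\int_\Omega|w^2-U(f)|\,d\nu\longrightarrow0\ .
\end{equation}
For small $\rho>0$, let $W_\rho(q)$ be the average of $w^2$ over $B(q,\rho)$.
The Poincar\'e inequality on balls~\cite{bus}, volume doubling
and~(\ref{hessian}) give $\int_{S_5}|w^2-W_\rho|\,d\mu\leq C\rho$. Volume
comparison gives $|W_\rho(q)-W_\rho(q')|\leq C\,d(q,q')/\rho$ on $S_5$. So,
for fixed $\rho$, $W_\rho$ differs on $\Omega$ by $o(1)$ from a function of
$f$. Conditional expectation is a contraction of $L^1(\nu)$, hence the left
side of~(\ref{variance}) is at most $C\rho+o(1)$. This proves the claim.

Finally, let $\tau>0$. Where $w>\tau$ we have
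$w^{-1}\leq U(f)^{-1/2}+\tau^{-3}|w^2-U(f)|$. Using~(\ref{flux}),
(\ref{variance}) and Proposition~\ref{prop:harmonic},
$$
D-14\alpha\leq\frac1\Phi\int_\Omega w\,d\mu
\leq\frac\tau\Phi+\int_{\Omega\cap\{w>\tau\}}\frac{d\nu}{w}
\leq C\tau+\ell_n+o(1)\ .
$$
We conclude by letting $k\to\infty$, then $\tau\to0$, then $\alpha\to0$.
\end{proof}

\subsection{The first eigenvalue and the general case} \label{ssec:spectral}

Integrating the second identity in~(\ref{div}) against $\nabla f$ gives
$$\int_M|H^-|^2=\frac12\int_M(\Delta f)^2-\int_M\Ric(\nabla f,\nabla f)\ ,$$
which is the usual proof that $\lambda_1\geq2$. We now apply the argument
of~\cite{cheng} with an explicit test function.

\begin{prop} \label{prop:upper}
We have $\diam(M)\leq m_n=2\sqrt{2n-1}\,\arccos z_n$, where
$$z_n=\sqrt{\frac1{2n-1}+\frac1{(n-1)^2}}-\frac1{n-1}\ .$$
\end{prop}

\begin{proof}
Let $r$ be the distance from a point and $z=\cos(r/\sqrt{2n-1})$. Then
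$(2n-1)|\nabla z|^2=1-z^2$ almost everywhere, and the Laplacian comparison
theorem gives $(2n-1)\Delta z\geq-2nz$ in the sense of distributions. The
number $z_n$ is the positive root of
$$\psi=z^2+\frac{2z}{n-1}-\frac1{2n-1}\ .$$
On the ball $B=\{z>z_n\}$, which has radius $m_n/2$, $\psi$ is a positive
increasing function of $z$, and
$$
(2n-1)(\Delta\psi+2\psi)\geq
2(1-z^2)-2nz\Bigl(2z+\frac2{n-1}\Bigr)+2(2n-1)\psi=4z(1-z)\ .
$$
Hence $\int_B|\nabla\psi|^2<2\int_B\psi^2$. If $\diam(M)>m_n$ there are two
disjoint balls of this radius. A combination of the two functions $\psi$,
extended by zero, then has mean zero and Rayleigh quotient less than $2$.
This is impossible.
\end{proof}

In low dimensions the numbers involved are the following, rounded to two
decimals.
$$
\begin{array}{c|ccccc}
n & 2 & 3 & 4 & 5 & 6\\ \hline
\pi\sqrt n & 4.44 & 5.44 & 6.28 & 7.02 & 7.70\\
\ell_n & 4.68 & 5.92 & 7.00 & 7.97 & 8.85\\
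m_n & 4.90 & 6.26 & 7.40 & 8.42 & 9.34\\
\pi\sqrt{2n-1} & 5.44 & 7.02 & 8.31 & 9.42 & 10.42
\end{array}
$$

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:collapse} and Proposition~\ref{prop:upper} give
$\ell_n\leq D_n\leq m_n$. For $n\leq6$ the remaining inequalities can be read
from the table, so let $n\geq7$. Then
$\ell_n/\sqrt n>2\sqrt2\arctan\sqrt7>\pi$. Put $\beta=\sqrt{2n-1}/(n-1)$.
From $\arccos z\leq\frac\pi2-z$ and
$\arctan\sqrt n\geq\frac\pi2-\frac1{\sqrt n}$ we get
$$
m_n-\ell_n\leq2\left(\sqrt{2+2/n}-\sqrt{1+\beta^2}\right)
+\left(2\beta-\frac{3\pi}{\sqrt{2n+2}+\sqrt{2n-1}}\right).
$$
The first term is at most $2(\sqrt2-1)$, because $\beta^2\geq2/n$. The second
is negative, because
$$2\sqrt{2n-1}\,\bigl(\sqrt{2n+2}+\sqrt{2n-1}\bigr)\leq8n<3\pi(n-1)\ .$$
The last assertion of the theorem follows from
$\ell_n=\pi\sqrt{2n-1}-2\sqrt2+o(1)$.
\end{proof}

Proposition~\ref{prop:harmonic} holds on every $M$, but we can turn it into a
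bound on distances only when $|\nabla f|$ varies little along the level sets.
This leaves the question:
\begin{center}
{\it is $D_n=\ell_n$ for all $n$?}
\end{center}
By Theorem~\ref{th:interval}, a maximizing sequence for a larger value would
have to stay away from intervals. Our metrics are also very far from being
Einstein, and so one can ask:
\begin{center}
{\it is Myers' bound asymptotically sharp for K\"ahler--Einstein manifolds?}
\end{center}

\appendix

\section{Proof of Theorem~\ref{th:collapse}}

The proof has three steps:
\begin{itemize}
\item[(i)] identify the limit of the potentials, using the moment polytope;
\item[(ii)] improve the resulting weak convergence of the metric to
convergence almost everywhere;
\item[(iii)] show that the exceptional set provides no shortcuts.
\end{itemize}
The positive constants $c$ and $C$ will not depend on $\eps$ or $\delta$, and
$\eps$ will be small.

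We first write~(\ref{twisted}) in coordinates. The Fubini--Study potential
$$\vp_{FS}=\frac{n+1}2\log\left(e^{2s}+e^{-2s}+Y\right)-\sum_j\eta_j$$
satisfies $\det\Hess_u\vp_{FS}=\mbox{const}\cdot e^{-2\vp_{FS}}$. Its
polytope $P$ is the simplex with vertices
$\pm(n+1)e_0,(n+1)e_1,\ldots,(n+1)e_{n-1}$, translated by
$-(e_1+\cdots+e_{n-1})$. The metric $g_{\eps,\delta}$ has a potential $\vp$,
even in $s$, such that $\vp-\eps\vp_{FS}$ extends smoothly to $\CP^n$. Its
polytope is $\eps P$. We normalize $\vp(0)=0$. By~(\ref{twisted}) the
function
$$\tfrac12\log\det\Hess_u\vp+\vp+(1-\eps)h_\delta$$
is affine. Comparison with $\vp_{FS}$ shows that it is bounded, hence
constant.

From now on we replace $s$ by $t=(n+1)\eps s$, and write
$$h=(1-\eps)h_\delta\,,\qquad x=\frac{\p\vp}{\p t}\ .$$
Being a multiple of a component of the moment map, $x$ is smooth on $\CP^n$.
The shape of $\eps P$ gives
\begin{equation} \label{a:lip}
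|x|\leq1\,,\qquad\left|\frac{\p\vp}{\p\eta_j}\right|\leq C\eps\ .
\end{equation}
Omitting the Haar measure of the torus, we have
\begin{equation} \label{a:mu}
\mu=\frac1N\,e^{-2\vp-2h}\,dt\,d\eta\ ,
\end{equation}
where $N$ is a normalizing constant. By~(\ref{push}), {\it $x$ takes $\mu$ to
the measure $p(x)\,dx$ of Example~\ref{ex:double}, for all $\eps$ and
$\delta$}. By~(\ref{metric}) the gradient of $x$ is $\p/\p t$, and so
\begin{equation} \label{a:x}
|\nabla x|^2=\frac{\p^2\vp}{\p t^2}\,,\qquad
\Delta x=-2x-2\frac{\p h}{\p t}\ .
\end{equation}

Let $\eta^+=\max(0,\eta_1,\ldots,\eta_{n-1})$. From~(\ref{hdelta}),
\begin{equation} \label{a:proper}
h_\delta\geq h_0\geq2\eta^++\sum_j(\eta^+-\eta_j)\geq c\,|\eta|\ .
\end{equation}
For fixed $\eps$ we have $|\p h_\delta/\p t|\leq1/\eps$, and
$h_\delta\to h_0$ smoothly on compact sets as $\delta\to0$. We can therefore
choose $\delta=\delta(\eps)\in(0,\eps)$ so that
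\begin{equation} \label{a:delta}
\sup_{|t|+|\eta|\leq1/\eps}(h_\delta-h_0)\leq\eps\,,\qquad
\int_{\R^n}\Bigl(\frac{\p h_\delta}{\p t}\Bigr)^2e^{-\eps(|t|+|\eta|)}
\,dt\,d\eta\leq1\ .
\end{equation}
All limits below are taken along a sequence $\eps\to0$, and we pass to
subsequences freely.

\begin{lemma} \label{lem:potential}
The potentials $\vp$ converge locally uniformly to a $C^2$ function
$\vp_\infty(t)$. Its derivative maps $\R$ onto $(-1,1)$ and
$\vp_\infty''=\Theta(\vp_\infty')$, with $\Theta$ given by~(\ref{double}).
The densities~(\ref{a:mu}) are bounded by $Ce^{-c(|t|+|\eta|)}$, and converge
locally uniformly to a positive limit.
\end{lemma}

\begin{proof}
By~(\ref{a:lip}), a subsequence converges to an even convex function
$\vp_\infty$ of $t$ alone. Moreover
\begin{equation} \label{a:lower}
\vp(t,\eta)\geq\vp(t,0)-C\eps|\eta|\geq-C\eps|\eta|\ .
\end{equation}
Both $\vp$ and $h$ are even and convex in $t$, so their $t$-derivatives have
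the same sign. Integrating first in $t$, and then using~(\ref{a:proper})
and~(\ref{a:lower}),
$$
\frac1{n+1}=\int|x|\,d\mu\leq\int\Bigl|\frac{\p(\vp+h)}{\p t}\Bigr|\,d\mu
=\frac1N\int_{\R^{n-1}}e^{-2(\vp+h)(0,\eta)}\,d\eta\leq\frac CN\ .
$$
Hence $N\leq C$. By~(\ref{a:delta}) and Fatou's lemma $e^{-2\vp_\infty}$ is
integrable, so $\vp_\infty(T)>1$ for some $T>0$. Convexity then gives
$\vp(t,0)\geq|t|/T-1$ for small $\eps$. Thus
$e^{-2\vp-2h}\leq Ce^{-c(|t|+|\eta|)}$. By dominated convergence $N$ has a
positive limit, and the densities converge, locally uniformly and in $L^1$,
to a multiple of $e^{-2\vp_\infty(t)-2h_0(\eta)}$.

Convexity also gives $x\to\vp_\infty'(t)$ almost everywhere. Therefore
$\vp_\infty'$ takes the probability measure proportional to
$e^{-2\vp_\infty}dt$ to $p(x)\,dx$, and \S\ref{ssec:model} applies.
\end{proof}

Define
$$\sigma(t)=\int_0^t\sqrt{\vp_\infty''}
=\int_0^{\vp_\infty'(t)}\frac{dx}{\sqrt{\Theta(x)}}\ .$$
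By~(\ref{length}), $\sigma$ maps $\R$ onto $(-\ell_n/2,\ell_n/2)$. We regard
it also as a function on the open orbit. Let $w=|\nabla x|$. For any box
$Q\subset\R^n$, integrating in one variable and using~(\ref{a:lip}) gives
\begin{equation} \label{a:second}
\int_Q\frac{\p^2\vp}{\p t^2}\,dt\,d\eta\leq C_Q\,,\qquad
\int_Q\frac{\p^2\vp}{\p\eta_j^2}\,dt\,d\eta\leq C_Q\,\eps\ .
\end{equation}
The second step is the following.

\begin{lemma} \label{lem:strong}
The functions $w$ are bounded in $L^2(\mu)$. They converge, in
$L^1_{\rm loc}(\R^n)$ and almost everywhere, to a function
$w_\infty\leq\sigma'(t)$.
\end{lemma}

\begin{proof}
By~(\ref{a:x}), (\ref{a:delta}) and Lemma~\ref{lem:potential},
$\int(\Delta x)^2d\mu\leq C$. Hence $\int w^2d\mu=-\int x\Delta x\,d\mu\leq C$.
Since the Ricci curvature is positive, Bochner's formula gives
$$\int|\nabla w|^2d\mu\leq\int|\Hess x|^2d\mu\leq\int(\Delta x)^2d\mu\leq C\ .$$
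Now $|\p w/\p t|\leq|\nabla w|\,(\p^2\vp/\p t^2)^{1/2}$, and similarly for
$\eta_j$. On a box $Q$ the density of $\mu$ is bounded below, so
(\ref{a:second}) and Cauchy--Schwarz show that $w$ is bounded in
$W^{1,1}(Q)$. Rellich's theorem provides the limit $w_\infty$. Finally,
$w^2=\p^2\vp/\p t^2$ converges to $\vp_\infty''$ as a distribution, and
Fatou's lemma gives $w_\infty^2\leq\vp_\infty''$.
\end{proof}

For the third step we use the segment inequality of Cheeger and
Colding~\cite[Theorem~2.11]{chco}. On a closed manifold of real dimension
$2n$ with $\Ric\geq0$, every continuous function $E\geq0$ satisfies
\begin{equation} \label{a:segment}
\iint\Bigl(\int_{\gamma_{qq'}}E\Bigr)\,d\mu(q)\,d\mu(q')
\leq C(n)\,\diam(M)\int E\,d\mu\ ,
\end{equation}
where $\gamma_{qq'}$ is the minimizing geodesic from $q$ to $q'$, which is
unique for almost every pair. In our case the diameter is bounded by Myers'
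theorem.

\begin{lemma} \label{lem:distance}
For every $\tau>0$, the $\mu\times\mu$-measure of the set of pairs $(q,q')$
with
$$\bigl|\,d(q,q')-|\sigma(q)-\sigma(q')|\,\bigr|>\tau$$
tends to zero.
\end{lemma}

\begin{proof}
We begin with the upper bound for $d$. By Lemma~\ref{lem:potential} we may
assume that $q$ and $q'$ lie over a fixed large box $Q$, and use Lebesgue
measure there. Join $q$ to $q'$ by moving first along the torus orbit, then
changing the $\eta_j$ one at a time, and finally changing $t$.
By~(\ref{metric}), the squared lengths of the angular coordinate fields are
$(n+1)^2\eps^2\,\p^2\vp/\p t^2$ and $\p^2\vp/\p\eta_j^2$. The latter is also
the squared length of $\p/\p\eta_j$. So, by~(\ref{a:second}), the length of
the first two parts of the path tends to zero in $L^1$, as a function of
$(q,q')$. The last part has length $|\int_t^{t'}w(\cdot,\eta')|$. By
Lemma~\ref{lem:strong} this converges in $L^1$ to a function that is at most
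$|\sigma(t)-\sigma(t')|$.

For the lower bound, choose a smooth function $F$ on $[-1,1]$ with
$0\leq F'\leq\Theta^{-1/2}$ and
$$\Bigl|F(x)-\int_0^x\Theta^{-1/2}\Bigr|\leq\tau/8\ .$$
Then $f=F(x)$ is smooth on $\CP^n$, and $|f-\sigma|\leq\tau/4$ outside a set
whose measure tends to zero. Let $E=(|\nabla f|-1)_+$. Since
$|\nabla f|=F'(x)\,w$, Lemmas~\ref{lem:potential} and~\ref{lem:strong} show
that $E$ is bounded in $L^2(\mu)$ and tends to zero almost everywhere. Hence
$\int E\,d\mu\to0$. On the other hand,
$$|f(q)-f(q')|\leq d(q,q')+\int_{\gamma_{qq'}}E\ ,$$
and by~(\ref{a:segment}) the last term tends to zero in measure.
\end{proof}

It remains to pass from most pairs of points to all of them. Fix $\tau>0$ and
pick $m$ independent points $q_1,\ldots,q_m$ with law $\mu$. By volume
comparison, all balls of radius $\tau/2$ have measure bounded below, and
$\CP^n$ is covered by a bounded number of them, uniformly in $\eps$. By
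Lemma~\ref{lem:potential}, the law of $\sigma$ converges to a measure whose
support is $[-\ell_n/2,\ell_n/2]$. We can therefore fix $m$ so that, for all
small $\eps$ and with probability at least $1/2$, the $q_i$ are $\tau$-dense
in $\CP^n$ and the $\sigma(q_i)$ are $\tau$-dense in this interval. By
Lemma~\ref{lem:distance}, with probability tending to $1$ we also have
$$\bigl|\,d(q_i,q_j)-|\sigma(q_i)-\sigma(q_j)|\,\bigr|\leq\tau\,,\qquad
1\leq i,j\leq m\ .$$
Any choice of points with both properties shows that the Gromov--Hausdorff
distance from $(\CP^n,g_{\eps,\delta})$ to the interval is at most $3\tau$.
This completes the proof of Theorem~\ref{th:collapse}. \qed

\end{document}
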